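\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\og}{\overline{g}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\oL}{\overline{\Delta}_L}

\begin{document}

\title[Stability of Ricci-flat conical manifolds]
{A short proof of stability of the Ricci de Turck flow on conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

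\begin{abstract}
We give a short proof of the theorem of Kr\"oncke and Vertman on stability of
compact Ricci-flat manifolds with isolated conical singularities under the
Ricci de Turck flow. The flow is produced by one application of the inverse
function theorem, with its own limit as the reference metric. In particular the
reference metric never changes, and convergence is exponential. We derive the
necessary linear theory from the maximum principle, the Euclidean heat kernel
and interior Schauder estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Ricci-flat metrics are the stationary points of the Ricci flow, and it is a basic
problem to decide when flows starting near such a metric converge. On closed
manifolds, following work of Guenther, Isenberg and Knopf \cite{GIK}, \v{S}e\v{s}um
\cite{Ses} proved convergence under the assumptions of linear stability and
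integrability. She removed the kernel of the linearized operator by changing the
reference metric repeatedly. Moving reference metrics were also used on ALE manifolds
by Deruelle and Kr\"oncke \cite{DK} and by Kr\"oncke and Petersen \cite{KP}.
Recently, Stolarski and Waldron \cite{SW} found a simpler argument with a fixed
reference metric, for smooth closed and ALE manifolds. \medskip

Flows that preserve conical singularities were studied on surfaces by Yin \cite{Yin}
and by Mazzeo, Rubinstein and Sesum \cite{MRS}. In higher dimensions, Vertman \cite{Ver}
obtained short time existence from a microlocal construction of the heat kernel of
the Lichnerowicz Laplacian. Building on this, Kr\"oncke and Vertman \cite{KV} proved the
conical analogue of \v{S}e\v{s}um's theorem, and Kr\"oncke \cite{Kro} adapted
their method to sine-cones. \medskip

The purpose of this paper is to give a simpler proof of the main theorem of \cite{KV}.
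No result from \cite{KV} or \cite{Ver}, and no other result about analysis on
singular spaces, is used. We first fix the geometric setting.

\subsection{Conical manifolds}

Let $\overline{M}$ be a compact manifold of dimension $m=n+1\geq 2$, with interior $M$
and boundary $F$. Fix a collar $(0,1]_x\times F\subset M$, and extend $x$ smoothly to $M$
with $x>1$ off the collar. The boundary may have several components, one for each singular point.

\begin{defn}\label{def-conical}
A smooth metric $h_0$ on $M$ has \emph{isolated conical singularities} if there are a
cone metric $\og=dx^2+x^2g_F$ and some $\tau\in(0,1]$ such that for all $j\geq 0$
\[
|\on^j(h_0-\og)|_{\og}=O(x^{\tau-j}),\quad x\to 0.
\]
A singularity is an \emph{orbifold singularity} if the corresponding cone is flat.
\end{defn}

The metrics considered in \cite{KV} satisfy this with $\tau=1$. Unless they carry a bar,
connections and norms refer to $h_0$.

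\subsection{Statement of the main result}

The Ricci de Turck flow with reference metric $h$ is the equation
\begin{equation}\label{RdT}
\partial_t g=P(g,h):=-2\Ric(g)+\mathcal{L}_Wg,\qquad
W^l=g^{ij}\bigl(\Gamma^l_{ij}(g)-\Gamma^l_{ij}(h)\bigr).
\end{equation}
We measure perturbations in the space $\cH=\cH^{k,\alpha}_\beta$ of Definition
\ref{def-spaces}. It consists of the bounded symmetric $2$-tensors whose covariant
derivative is $O(x^{\beta-1})$ in a scale invariant $C^{k-1,\alpha}$ sense. Here $k\geq 2$
and $\alpha\in(0,1)$ are arbitrary, and $\beta>0$ is any weight small enough to satisfy \eqref{admissible}.

\begin{thm}\label{main}
Let $(M,h_0)$ be a compact Ricci-flat manifold with isolated conical singularities.
Suppose that
\begin{enumerate}
\item[(i)] each singularity is strictly tangentially stable or an orbifold
singularity (Definition \ref{def-stability}),
\item[(ii)] $h_0$ is linearly stable (Definition \ref{def-stability}),
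\item[(iii)] $h_0$ is integrable in $\cH$ (Definition \ref{def-integrable}).
\end{enumerate}
Then there are $\delta,C>0$ with the following property. For every $g_0$ sufficiently
close to $h_0$ in $\cH$, there exist a Ricci-flat metric $h^*\in\cH$ with isolated conical
singularities and a Ricci de Turck flow $g(t)$, $t\in[0,\infty)$, with reference metric
$h^*$ and $g(0)=g_0$, such that for all $t\geq 0$
\begin{equation}\label{main-estimate}
\|h^*-h_0\|_{\cH}+e^{\delta t}\|g(t)-h^*\|_{\cH}\leq C\|g_0-h_0\|_{\cH}.
\end{equation}
\end{thm}

The hypotheses of \cite{KV} imply (i)--(iii). The flow constructed there changes its
reference metric at an infinite sequence of times, whereas ours never does. If one wants to begin
with the reference metric $h_0$, a single change suffices (Corollary \ref{one-change}).
The H\"older spaces of \cite{KV} differ slightly from ours. In Remark \ref{comparison}
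we deduce the theorem with both smallness and convergence measured in their norm. \medskip

The proof in \cite{KV} relies on the heat kernel of \cite{Ver} and its mapping
properties, on pointwise bounds for this kernel at large times, and on a spectral gap that
is uniform over all nearby Ricci-flat metrics. The uniform gap in turn requires weighted
Fredholm theory, a holonomy argument and a Hardy inequality. All of this is replaced here by
three observations.

\begin{enumerate}
\item Written in terms of the connection of $h_0$, the operator $P$ contains no
curvature term. Hence one space $\cH$, defined by a condition on $\nabla u$, serves
orbifold and non-orbifold singularities alike.
\item On the cone, the kernel of the tangential operator evolves by the radial heat equation
of $\R^m$. The $L^2(F)$-norm of the remaining part obeys a scalar maximum principle with
barrier $x^\beta$.
\item If the limit $h^*$ is treated as an unknown and used as the reference metric, only
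the linearization at $h_0$ has to be inverted.
\end{enumerate}

The underlying techniques have a history. Solving simultaneously for a limit and an exponentially
decaying remainder is a form of the Lyapunov--Perron method. It was implemented with the implicit
function theorem by Pr\"uss, Simonett and Wilke \cite{PSW}, see also \cite{PSZ}, and the unknown limit
metric also enters the fixed point argument of \cite{KP}. Differential inequalities for
cross-sectional $L^2$-norms go back to Carleman. For scalar equations on cones, exhaustion
and rescaled interior estimates appear in \cite{Yin}, and weighted spaces enlarged by
finitely many asymptotic terms appear in \cite{Beh}. \medskip

In \S\ref{sec-laplace} and \S\ref{sec-spaces} we define the hypotheses and draw their
elementary consequences. The linear heat equation is solved on a finite time interval in
\S\ref{sec-mapping} and on the half line in \S\ref{sec-large}. Theorem \ref{main} is
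proved in \S\ref{sec-long}.

\section{The Lichnerowicz Laplacian and its tangential operator}\label{sec-laplace}

The Lichnerowicz Laplacian of the Ricci-flat metric $h_0$ acts on symmetric $2$-tensors by
$\Delta_L=\nabla^*\nabla-2\mathring{R}$, where $(\mathring{R}u)_{ij}=R_{iabj}u^{ab}$.
The cone metric $\og$ is Ricci-flat as well, being a limit of rescalings of $h_0$.
Parallel transport along rays identifies tensors on the cone $(0,\infty)\times F$ with
$x$-dependent sections of a fixed bundle over $F$. Under this identification the
Lichnerowicz Laplacian of $\og$ reads
\begin{equation}\label{model}
\oL=-\partial_x^2-\frac{n}{x}\,\partial_x+\frac{\square_L}{x^2},\qquad
\square_L=D^*D-2\mathring{R}_{\og}\big|_{x=1},
\end{equation}
where $D$ is the restriction of $\on$ to $\{1\}\times F$. The \emph{tangential operator}
$\square_L$ is elliptic and self-adjoint on the closed manifold $F$.

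\begin{defn}[\cite{KV}]\label{def-stability}
A singularity is \emph{(strictly) tangentially stable} if $\square_L$ is non-negative
(positive) on trace-free tensors over the corresponding component of $F$.
The metric $h_0$ is \emph{linearly stable} if $(\Delta_Lu,u)_{L^2}\geq 0$ for all smooth
compactly supported $u$. In this case $\ker\Delta_L$ denotes the kernel of the Friedrichs extension.
\end{defn}

Hypothesis (i) enters the proof through the following lemma.

\begin{lem}\label{parallel}
Assume \textup{(i)}. Then $\square_L\geq 0$, and every element of $\ker\square_L$, extended
independently of $x$, is parallel on the cone.
\end{lem}

\begin{proof}
We may assume that $F$ is connected. If the cone is flat, then $\square_L=D^*D$ and the claim is clear.
In general, $\square_L$ preserves the splitting into trace-free and pure trace tensors, and acts
on the latter as the scalar Laplacian of $F$. So in the strictly stable case
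$\square_L\geq 0$ and $\ker\square_L=\R\,\og$.
\end{proof}

Let $\lambda$ be the smallest positive eigenvalue of $\square_L$. We call a weight $\beta$
\emph{admissible} if
\begin{equation}\label{admissible}
0<\beta<\tau,\qquad \beta(\beta+n-1)<\lambda.
\end{equation}
From now on we fix an admissible $\beta$, an integer $k\geq 2$ and $\alpha\in(0,1)$. Note that $\beta<1$.

\section{H\"older spaces and the integrability condition}\label{sec-spaces}

For $l\in\mathbb{N}_0$ and $a\in\R$, let $\cC^{l,\alpha}_a$ be the space of tensor fields on $M$ with finite norm
\[
\|u\|_{\cC^{l,\alpha}_a}=\sum_{j=0}^l\sup_M x^{j-a}|\nabla^ju|
+\sup_{q\in M}x(q)^{l+\alpha-a}\,[\nabla^lu]_{\alpha,q}.
\]
Here $[\,\cdot\,]_{\alpha,q}$ is the H\"older seminorm on the ball of radius $c\,x(q)$ about $q$,
for a small fixed $c>0$. Differentiation lowers $l$ and $a$ by one, and weights add under products.
For $l>l'$ and $a>a'$ the inclusion $\cC^{l,\alpha}_a\subset\cC^{l',\alpha}_{a'}$ is
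compact by the Arzel\`a--Ascoli theorem.

We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
The cutoffs $\chi_r:=\chi(x/r)$ are bounded in $\cC^{l,\alpha}_0$ uniformly in $r$.

\begin{defn}\label{def-spaces}
We define the following Banach spaces of symmetric $2$-tensors:
\[
\cH=\cH^{k,\alpha}_\beta:=\bigl\{u : \|u\|_{\cH}:=\sup|u|+\|\nabla u\|_{\cC^{k-1,\alpha}_{\beta-1}}<\infty\bigr\},
\qquad \cY:=\cC^{k-2,\alpha}_{\beta-2}.
\]
\end{defn}

We have $h_0\in\cH\subset\cC^{k,\alpha}_0\subset\cY$, and the last inclusion is compact.
On the collar, $\nabla-\on$ lies in $\cC^{l,\alpha}_{\tau-1}$ for every $l$.
Since $\beta<\tau$, using $\og$ in place of $h_0$ gives equivalent norms there.

\begin{remark}\label{asymptotics}
Let $u\in\cH$. Integration along rays gives $u=p+O(x^\beta)$ with $p$ independent of $x$.
Since $Du=O(x^\beta)$, the tensor $p$ is parallel on the cone, and $u-p\in\cC^{k,\alpha}_\beta$ on the collar.
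By the Ricci identity, $p\in\ker\square_L$. Thus $p$ is a multiple of $\og$ at a strictly stable singularity.
At an orbifold singularity, a positive definite $p$ is again a flat cone metric, with radial
function $|x\partial_x|_p$. Hence all metrics near $h_0$ in $\cH$ have isolated conical singularities,
with remainder in $\cC^{k,\alpha}_\beta$. As in \cite{KV}, this is the sense in which $g(t)$ and $h^*$ are conical.
\end{remark}

\begin{defn}\label{def-integrable}
The metric $h_0$ is \emph{integrable in $\cH$} if $K:=\ker\Delta_L$ is a finite-dimensional subspace
of $\cH$ and there is a $C^1$ map $\kappa\mapsto h_\kappa\in\cH$, defined near $0\in K$, such that
each $h_\kappa$ is a Ricci-flat metric and $h_\kappa=h_0+\kappa+o(\|\kappa\|)$.
\end{defn}

In \cite{KV} one asks for a smooth manifold of Ricci-flat metrics through $h_0$ with tangent space $K$.
A chart of that manifold provides the map $h_\kappa$. For the rest of the paper we assume (i)--(iii).
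We write $*$ for contractions with constant coefficients.

\begin{lem}\label{structure}
For $(h,u)$ near $(h_0,0)$ in $\cH\times\cH$ we have
\[
P(h+u,h)-P(h,h)=B(h,u)u,
\]
where $B(h,u):\cH\to\cY$ is a bounded linear operator depending smoothly on $(h,u)$, and
$B(h_0,0)=-\Delta_L$. In particular $\Delta_L:\cH\to\cY$ is bounded.
\end{lem}

\begin{proof}
Put $g=h+u$. The difference $\Gamma_g$ of the connections of $g$ and $h_0$ has the form
$g^{-1}*\nabla g$. Since $\Ric(h_0)=0$,
\begin{gather*}
\Ric(g)=\nabla*\Gamma_g+\Gamma_g*\Gamma_g,\\
\mathcal{L}_Wg=W*\nabla g+g*\nabla W,\qquad W=g^{-1}*(\Gamma_g-\Gamma_h).
\end{gather*}
Let $\Phi$ stand for any polynomial expression in $g,h,g^{-1},h^{-1}$. Each term of $P(g,h)$ is a
contraction of some $\Phi$ with either one second derivative or two first derivatives of $g$ and $h$.
Substitute $\nabla g=\nabla h+\nabla u$, subtract $P(h,h)$, and use $g^{-1}-h^{-1}=-g^{-1}uh^{-1}$.
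The result is $B(h,u)u$, where
\begin{equation}\label{B}
\begin{split}
B(h,u)w=\Phi*\nabla^2w&+(\Phi*\nabla h+\Phi*\nabla u)*\nabla w\\
&+(\Phi*\nabla^2h+\Phi*\nabla h*\nabla h)*w.
\end{split}
\end{equation}
By the Neumann series, each $\Phi\in\cC^{k,\alpha}_0$ depends smoothly on $(h,u)$.
For elements of $\cH$, a second derivative has weight $\beta-2$, and a product of two first derivatives
has weight $2\beta-2\geq\beta-2$. So $B$ is a smooth family of bounded operators $\cH\to\cY$.
Finally, $B(h_0,0)$ is the linearization of $P(\,\cdot\,,h_0)$ at $h_0$, which is $-\Delta_L$ by
DeTurck's computation \cite{DeT}.
\end{proof}

The volume form is comparable to $x^n\,dx\,dV_F$, and $n\geq 1$. Hence $\cY\subset L^1$, and
$\nabla u\in L^2$ for $u\in\cH$. In particular, the $L^2$-pairing $(\cdot,\cdot)$ of $\cY$ with $\cH$ is defined.

\begin{lem}\label{energy}
For $u,v\in\cH$ we have $(\Delta_Lu,v)=(u,\Delta_Lv)$ and $(\Delta_Lu,u)\geq 0$.
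Moreover, $(\Delta_Lu,u)=0$ only if $u\in K$.
\end{lem}

\begin{proof}
The functions $\eta_j=\chi(-j^{-1}\log x)$ are compactly supported, converge boundedly to $1$,
and satisfy $\|d\eta_j\|^2_{L^2}\leq C/j$. Integration by parts gives
\begin{align*}
(\Delta_Lu,\eta_jv)-(\eta_ju,\Delta_Lv)&=(\nabla u,d\eta_j\otimes v)-(d\eta_j\otimes u,\nabla v),\\
0\leq(\Delta_L(\eta_ju),\eta_ju)&=(\Delta_Lu,\eta_j^2u)+\|d\eta_j\otimes u\|_{L^2}^2,
\end{align*}
where the inequality is (ii). Since $u$ and $v$ are bounded, the first two claims follow as $j\to\infty$.
If $(\Delta_Lu,u)=0$, then $\eta_ju\to u$ in $L^2$ while $(\Delta_L(\eta_ju),\eta_ju)\to 0$.
So $u$ lies in the form domain of the Friedrichs extension and is a null vector of this
non-negative form. That is, $u\in K$.
\end{proof}

\section{Mapping properties of the heat operator}\label{sec-mapping}

For a time interval $I$, let $Y(I)$ consist of the tensors $f$ that are continuous on $M\times I$, and
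$X(I)$ of the tensors $u$ for which $u$ and $\partial_tu$ are continuous on $M\times I$, with finite norms
\[
\|f\|_{Y(I)}=\sup_{t\in I}\|f(t)\|_{\cY},\qquad
\|u\|_{X(I)}=\sup_{t\in I}\bigl(\|u(t)\|_{\cH}+\|\partial_tu(t)\|_{\cY}\bigr).
\]
These are Banach spaces. By interpolation, $\nabla^ju$ is continuous on $M\times I$ for $u\in X(I)$ and $j\leq k$.
We require no H\"older regularity in time, so solutions on adjacent intervals can be concatenated.

We use the following classical facts about equations with smooth coefficients.

\begin{thm}\label{classical}
Let $N$ be a compact Riemannian manifold with boundary and $N'$ a compact subset of its interior.
Let $L=\nabla^*\nabla+V$ act on a tensor bundle over $N$, with $V$ a smooth symmetric endomorphism.
Let $I=[t_0,t_1]$ have length at most $1$, and let $f$ be continuous on $N\times I$
with $f(t)$ bounded in $C^{k-2,\alpha}(N)$.
\begin{enumerate}
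\item A continuous distributional solution of $(\partial_t+L)u=f$ is a classical solution in the interior.
If $t_1-t_0=1$ or $u(t_0)=0$, then
\[
\|u(t_1)\|_{C^{k,\alpha}(N')}\leq C\sup_{t\in I}\bigl(\|f(t)\|_{C^{k-2,\alpha}(N)}+\|u(t)\|_{L^2(N)}\bigr).
\]
\item If $f$ vanishes near $\partial N$, there is a unique continuous solution that vanishes at $t=t_0$
and on $\partial N$. It satisfies $\sup_I\|u(t)\|_{L^2}\leq C\sup_I\|f(t)\|_{L^2}$.
\end{enumerate}
The constants do not depend on $I$.
\end{thm}

Part (1) is the interior Schauder estimate for data that are H\"older continuous in space only.
See \cite{Bra} and \cite[\S5.1]{Lun} for scalar equations, and \cite{DZ} for systems.
The solution in (2) is the Duhamel integral for the Dirichlet realization of $L$.

We first solve the heat equation on the exact cone.

\begin{prop}\label{cone}
Let $T\leq 1$, and let $f\in Y([0,T])$ be supported in $\{x\leq 1/2\}$.
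Then $(\partial_t+\oL)v=f$, $v(0)=0$, has a solution on the cone with
$\|v\|_{X([0,T])}\leq C\|f\|_{Y([0,T])}$. Here the norms are taken over $\{x\leq 1\}$,
and $C$ does not depend on $T$.
\end{prop}

\begin{proof}
Normalize $\|f\|_{Y([0,T])}=1$ and extend $f$ by zero to $(0,\infty)\times F$.
Choose an $L^2(F)$-orthonormal basis $(p_i)$ of $\ker\square_L$ and write
\[
f=f^\perp+\sum_if_i(x,t)\,p_i,\qquad f^\perp(x,t)\perp\ker\square_L .
\]
All summands have norm at most $C$ in $Y([0,T])$. We treat them separately. \medskip

\emph{Step 1: the complement of the kernel.}
For large $j$, let $w_j$ be the solution given by Theorem \ref{classical}(2) on $[1/j,j]\times F$ for the
operator $\oL$ and the source $(1-\chi_{2/j})f^\perp$. By uniqueness, $w_j(x,t)\perp\ker\square_L$.
Put $\varphi(x,t)=\|w_j(x,t)\|_{L^2(F)}$. Wherever $\varphi>0$, the Cauchy--Schwarz inequality gives
$\varphi\,\partial_x^2\varphi\geq(w_j,\partial_x^2w_j)_{L^2(F)}$.
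Pairing the equation with $w_j$ and using \eqref{model} and $\square_L\geq 0$, we obtain
\[
\Bigl(\partial_t-\partial_x^2-\frac nx\,\partial_x+\frac{\lambda}{x^2}\Bigr)\varphi\leq C_0\,x^{\beta-2},
\]
with $C_0$ independent of $j$. The function $C_1x^\beta$ satisfies this with equality if
\[
C_1=\frac{C_0}{\lambda-\beta(\beta+n-1)},
\]
which is positive by \eqref{admissible}. Hence $\varphi-C_1x^\beta$ has no positive maximum with
$1/j<x<j$ and $t>0$. It is negative on the rest of the domain, so $\varphi\leq C_1x^\beta$.
By Theorem \ref{classical}(1) and the Arzel\`a--Ascoli theorem, a subsequence of $(w_j)$ converges locally
uniformly to a solution of $(\partial_t+\oL)v^\perp=f^\perp$, $v^\perp(0)=0$, with
\begin{equation}\label{perp}
\|v^\perp(x,t)\|_{L^2(F)}\leq Cx^\beta .
\end{equation}

\emph{Step 2: the kernel.}
On multiples of $p_i$, the operator $\oL$ acts as the radial Laplacian of $\R^m$.
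So we regard $f_i$ as a radial function of $y\in\R^m$ with $x=|y|$, and put
\[
v_i(t)=\int_0^tG_{t-s}\star f_i(s)\,ds,
\]
where $G_\sigma$ is the Euclidean heat kernel and $\star$ denotes convolution. We have
$|f_i|\leq C|y|^{\beta-2}$ and $G_\sigma+\sigma^{1/2}|\nabla G_\sigma|+\sigma|\partial_\sigma G_\sigma|\leq CG_{2\sigma}$.
Splitting the convolution at $|y|=\sigma^{1/2}$ and using $\beta-2>-m$, we find
\[
|G_\sigma\star f_i(s)|+\sigma^{1/2}|\nabla G_\sigma\star f_i(s)|+\sigma|\partial_\sigma G_\sigma\star f_i(s)|
\leq C\sigma^{\beta/2-1}.
\]
Thus $v_i$ is radial and continuous, $|v_i|\leq Ct^{\beta/2}$, and $(\partial_t+\oL)(v_ip_i)=f_ip_i$.
Now let $|y|\leq 2\rho$ and $t_0\leq t\leq t_0+\rho^2$. Split the integrals defining $v_i(y,t)$ and $v_i(0,t_0)$
at $s=\max(0,t_0-\rho^2)$, and apply the mean value theorem to the earlier part. Since $\beta<1$, this gives
\begin{equation}\label{osc}
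\begin{split}
|v_i(y,t)-v_i(0,t_0)|&\leq C\int_0^{2\rho^2}\sigma^{\frac\beta2-1}\,d\sigma
+C\int_{\rho^2}^\infty\bigl(\rho\,\sigma^{\frac{\beta-3}2}+\rho^2\sigma^{\frac\beta2-2}\bigr)\,d\sigma\\
&\leq C\rho^\beta .
\end{split}
\end{equation}

\emph{Step 3: rescaling.}
Put $v=v^\perp+\sum_iv_ip_i$. Fix $\rho\leq 1$ and $t_1\in(0,T]$, and set
\[
t_0=\max(0,t_1-\rho^2),\qquad p=\sum_iv_i(0,t_0)\,p_i .
\]
Then $|p|\leq C$, and $p=0$ if $t_0=0$. The tensor $v-p$ solves the same equation as $v$.
By \eqref{perp} and \eqref{osc}, its $L^2(F)$-norm is at most $C\rho^\beta$ for
$\rho/2\leq x\leq 2\rho$ and $t_0\leq t\leq t_1$.

The substitution $(x,t)\mapsto(x/\rho,t/\rho^2)$ preserves the form of the equation and multiplies the source by
$\rho^2$. The rescaled source has $C^{k-2,\alpha}$-norm at most $C\rho^\beta$ on $[1/2,2]\times F$.
Either the rescaled time interval has length one, or $v-p$ vanishes initially.
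So Theorem \ref{classical}(1) bounds the rescaled $C^{k,\alpha}$-norm of $v(t_1)-p$ on
$\{3\rho/4\leq x\leq 3\rho/2\}$ by $C\rho^\beta$. By Lemma \ref{parallel} and \eqref{model},
\[
\on v=\on(v-p),\qquad \partial_tv=f-\oL(v-p).
\]
Since $\rho$ and $t_1$ were arbitrary, the asserted estimate follows.
\end{proof}

We now pass from the cone to $M$ by a cutoff argument.

\begin{prop}\label{finite-time}
For $u_0\in\cH$ and $f\in Y([0,1])$ there is a unique $u\in X([0,1])$ with $(\partial_t+\Delta_L)u=f$ and $u(0)=u_0$.
It satisfies
\begin{equation}\label{schauder}
\|u\|_{X([0,1])}\leq C\bigl(\|u_0\|_{\cH}+\|f\|_{Y([0,1])}\bigr).
\end{equation}
\end{prop}

\begin{proof}
If $f=0$, then dominated convergence and Lemma \ref{energy} give
\begin{equation}\label{monotone}
\frac{d}{dt}\|u(t)\|_{L^2}^2=-2(\Delta_Lu(t),u(t))\leq 0 .
\end{equation}
This proves uniqueness. It suffices to prove existence and the estimate on some short interval $[0,T]$,
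since we can then repeat the argument finitely many times. Replacing $u$ by $u-u_0$ and $f$ by $f-\Delta_Lu_0$,
we may assume $u_0=0$. We omit the interval $[0,T]$ from the notation.

Let $r\leq 1/8$. Let $v$ be the solution from Proposition \ref{cone} with source $\chi_rf$.
Let $w$ be the solution from Theorem \ref{classical}(2) on $\{x\geq r/4\}$ for the operator $\Delta_L$ and
the source $(1-\chi_r)f$. Then
\[
u=\chi_{2r}v+(1-\chi_{r/2})w
\]
satisfies $u(0)=0$, $\|u\|_X\leq C_r\|f\|_Y$ and
\[
(\partial_t+\Delta_L)u-f=\chi_{2r}(\Delta_L-\oL)v+[\Delta_L,\chi_{2r}]v-[\Delta_L,\chi_{r/2}]w .
\]
Here and below, $C_r$ may depend on $r$, but neither $C$ nor $C_r$ depends on $T\leq 1$.

By Definition \ref{def-conical}, $\Delta_L-\oL$ maps $\cC^{k,\alpha}_0$ to $\cC^{k-2,\alpha}_{\tau-2}$ on the collar.
So the first term on the right has $Y$-norm at most $Cr^{\tau-\beta}\|f\|_Y$.
The commutators are first order operators supported in the compact set $\{r/2\leq x\leq 4r\}$.
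On this set $v$ and $w$ are bounded by $C_r\|f\|_Y$ in $C^{k,\alpha}$. Integrating their time derivatives from $t=0$
bounds them by $C_rT\|f\|_Y$ in $C^{k-2,\alpha}$. By interpolation they are bounded by
$C_rT^{1/2}\|f\|_Y$ in $C^{k-1,\alpha}$. Altogether,
\[
\|(\partial_t+\Delta_L)u-f\|_Y\leq\bigl(Cr^{\tau-\beta}+C_rT^{1/2}\bigr)\|f\|_Y\leq\tfrac12\|f\|_Y,
\]
if we choose first $r$ and then $T$ small. Applying the construction repeatedly to the error and summing the
resulting geometric series, we obtain an exact solution with $\|u\|_X\leq 2C_r\|f\|_Y$.
\end{proof}

\section{Large time estimates for the heat equation}\label{sec-large}

Let $A:\cH\to\cH$ send $u_0$ to $u(1)$, where $u$ is the solution from Proposition \ref{finite-time} with $f=0$.
Let $\Pi:\cH\to K$ be the $L^2$-orthogonal projection.

\begin{prop}\label{gap}
There are $\delta,C>0$ such that $\|A^j-\Pi\|_{\cH\to\cH}\leq Ce^{-2\delta j}$ for all $j\geq 0$.
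\end{prop}

\begin{proof}
We first show that $A$ is compact. If $u_0$ ranges over the unit ball of $\cH$, then by \eqref{schauder} the
solutions $u$ are uniformly bounded in $\cH$ and uniformly Lipschitz in $t$ with values in $\cY$.
The inclusion $\cH\subset\cY$ is compact, so they form a precompact subset of $Y([0,1])$.
On the other hand $(\partial_t+\Delta_L)(tu)=u$, so \eqref{schauder} applied to $tu$ gives
\[
\|Au_0\|_{\cH}\leq C\|u\|_{Y([0,1])}.
\]
Hence $A$ is compact.

Elements of $K$ are stationary solutions, and the symmetry in Lemma \ref{energy} shows that $\Pi u(t)$ is constant.
Thus $A\Pi=\Pi A=\Pi$, and $A^j-\Pi=(A-\Pi)^j$ for $j\geq 1$. It remains to show that the compact operator $A-\Pi$
has spectral radius less than one.

If not, there is $u_0\neq 0$ in the complexification of $\cH$ with $(A-\Pi)u_0=\mu u_0$ and $|\mu|\geq 1$.
Applying $\Pi$ gives $\Pi u_0=0$, and therefore $\|Au_0\|_{L^2}\geq\|u_0\|_{L^2}$.
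Apply \eqref{monotone} to the real and imaginary parts of the solution. Its right hand side is continuous in $t$, so it must
vanish on $[0,1]$, and in particular at $t=0$. By Lemma \ref{energy}, the real and imaginary parts of $u_0$ lie in $K$.
Then $u_0=\Pi u_0=0$, a contradiction.
\end{proof}

With this $\delta$, we define the Banach spaces
\[
X_\delta=e^{-\delta t}X([0,\infty)),\qquad Y_\delta=e^{-\delta t}Y([0,\infty)),
\]
normed by $\|u\|_{X_\delta}=\|e^{\delta t}u\|_{X([0,\infty))}$ and $\|f\|_{Y_\delta}=\|e^{\delta t}f\|_{Y([0,\infty))}$.

\begin{thm}\label{iso}
The following bounded linear map is an isomorphism:
\[
K\times X_\delta\to\cH\times Y_\delta,\qquad(\kappa,u)\mapsto\bigl(\kappa+u(0),\,(\partial_t+\Delta_L)u\bigr).
\]
\end{thm}

\begin{proof}
If $(\kappa,u)$ is mapped to zero, then $\kappa+u(t)\equiv 0$ by uniqueness. Letting $t\to\infty$ gives $\kappa=0$, so $u=0$.

For surjectivity, let $(v_0,f)\in\cH\times Y_\delta$. Applying Proposition \ref{finite-time} on successive unit
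intervals, we obtain a solution of $(\partial_t+\Delta_L)v=f$, $v(0)=v_0$, on $[0,\infty)$.
By \eqref{schauder}, $v(j+1)=Av(j)+b_j$ with $\|b_j\|_{\cH}=O(e^{-\delta j})$.
Put $\kappa=\Pi\bigl(v_0+\sum_{i\geq 0}b_i\bigr)$. Then
\[
v(j)-\kappa=(A^j-\Pi)v_0+\sum_{i<j}(A^{j-1-i}-\Pi)b_i-\sum_{i\geq j}\Pi b_i ,
\]
which is $O(e^{-\delta j})$ in $\cH$ by Proposition \ref{gap}. The tensor $u=v-\kappa$ solves the same equation as $v$.
Applying \eqref{schauder} on each interval $[j,j+1]$ shows that $u\in X_\delta$.
Thus $(\kappa,u)$ is mapped to $(v_0,f)$, and the inverse is bounded by the open mapping theorem.
\end{proof}

\section{Existence and convergence of the flow}\label{sec-long}

\begin{proof}[Proof of Theorem \ref{main}]
Near the origin of $K\times X_\delta$ we define
\[
\Psi(\kappa,u)=\bigl(h_\kappa+u(0),\ \partial_tu-P(h_\kappa+u,h_\kappa)\bigr).
\]
Since $h_\kappa$ is Ricci-flat, $P(h_\kappa,h_\kappa)=0$. So by Lemma \ref{structure} the second component equals
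$\partial_tu-B(h_\kappa,u)u$.

The first two derivatives of $B$ are bounded near $(h_0,0)$. By Taylor's formula, the map
$(\kappa,u)\mapsto B(h_\kappa,u(\cdot))$ is therefore $C^1$ with values in the bounded families of operators
$\cH\to\cY$, equipped with the supremum norm in $t$. Applying such a family to $u\in X_\delta$ is a bounded
bilinear operation that preserves the decay rate $e^{-\delta t}$. Hence $\Psi$ is a $C^1$ map into $\cH\times Y_\delta$, with
\[
\Psi(0,0)=(h_0,0),\qquad d\Psi_{(0,0)}(\kappa,u)=\bigl(\kappa+u(0),\,(\partial_t+\Delta_L)u\bigr).
\]
By Theorem \ref{iso} and the inverse function theorem, $\Psi$ has a $C^1$ inverse near $(h_0,0)$.
For $g_0$ close to $h_0$, put
\[
(\kappa,u)=\Psi^{-1}(g_0,0),\qquad h^*=h_\kappa,\qquad g(t)=h^*+u(t).
\]
Then $g(0)=g_0$ and $\partial_tg=P(g,h^*)$. Since $\Psi^{-1}$ is locally Lipschitz,
\[
\|\kappa\|+\|u\|_{X_\delta}\leq C\|g_0-h_0\|_{\cH},
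\]
which gives \eqref{main-estimate}. In particular every $g(t)$ is a Riemannian metric.
The limit $h^*$ is Ricci-flat, and it has isolated conical singularities by Remark \ref{asymptotics}.
\end{proof}

The proof of the theorem is complete. We close with two complements that match it to the
formulation in \cite{KV}.

\begin{cor}\label{one-change}
For $g_0$ sufficiently close to $h_0$ in $\cH$, there is a Ricci de Turck flow starting at $g_0$ that has
reference metric $h_0$ on $[0,1]$, has a Ricci-flat reference metric $h^*$ on $[1,\infty)$, and
satisfies \eqref{main-estimate}.
\end{cor}

\begin{proof}
By Proposition \ref{finite-time}, the map $u\mapsto(h_0+u(0),\,\partial_tu-B(h_0,u)u)$ from $X([0,1])$ to
$\cH\times Y([0,1])$ has invertible differential at $0$. The inverse function theorem gives the flow on
$[0,1]$, with $\|g(t)-h_0\|_{\cH}\leq C\|g_0-h_0\|_{\cH}$. Now apply Theorem \ref{main} to $g(1)$.
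\end{proof}

\begin{cor}\label{better-weight}
Let $\beta'>\beta$ be admissible, and suppose that $\kappa\mapsto h_\kappa$ is $C^1$ with values in
$\cH'=\cH^{k,\alpha}_{\beta'}$. Then for $g_0$ sufficiently close to $h_0$ in $\cH$, the flow of
Theorem \ref{main} converges exponentially in $\cH'$.
\end{cor}

\begin{proof}
Primes denote spaces with weight $\beta'$. Let $u=g-h^*$. On $[s,s+1]$, the tensor $w=(t-s)u$ solves the linear problem
\[
\bigl(\partial_t-B(h^*,u)\bigr)w=u,\qquad w(s)=0 .
\]
The zeroth order coefficient in \eqref{B} contains no derivative of $u$, and $h^*$ is close to $h_0$ in $\cH'$.
Hence $B(h^*,u(t))+\Delta_L$ has small norm both as a map $\cH\to\cY$ and as a map $\cH'\to\cY'$.
By Proposition \ref{finite-time} and the Neumann series, the problem is uniquely solvable for both weights.
Its source lies in $Y'([s,s+1])$, because $\cH\subset\cY'$. So $w\in X'([s,s+1])$ and
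$\|u(s+1)\|_{\cH'}\leq C\|u\|_{X([s,s+1])}\leq Ce^{-\delta s}$.
\end{proof}

\begin{remark}\label{comparison}
Let $\tau=1$, and write $\widetilde{\cH}^{k,\alpha}_\gamma$ for the space of perturbations used in \cite{KV},
where $\gamma,\alpha>0$ are taken sufficiently small. It is built from the space
$\cC^\alpha_{\mathrm{ie}}$ of tensors that are $\alpha$-H\"older for the conical distance. Its elements lie
in $\cC^\alpha_{\mathrm{ie}}$, and their covariant derivatives of orders $1,\dots,k$ along $x\partial_x$ and along $F$ lie in
$x^\gamma\cC^\alpha_{\mathrm{ie}}$. In the strictly stable case, the trace-free part and these derivatives of it are in
addition $O(x^{\gamma+\alpha})$. (At orbifold points we count parallel tensors as H\"older continuous, as the
treatment of flat orbifolds in \cite{KV} requires.) The elementary inclusions
$\cC^{0,\alpha}_\alpha\subset\cC^\alpha_{\mathrm{ie}}\subset\cC^{0,\alpha}_0$ and Remark \ref{asymptotics}
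give continuous inclusions
\[
\cH^{k,\alpha}_{\gamma+\alpha}\subset\widetilde{\cH}^{k,\alpha}_\gamma\subset\cH^{k,\alpha}_\gamma .
\]
So integrability in the sense of \cite{KV} implies integrability in $\cH^{k,\alpha}_{\gamma+\alpha}$
for all sufficiently small $\gamma$ and $\alpha$. If $g_0$ is close to $h_0$ in $\widetilde{\cH}^{k,\alpha}_\gamma$,
then Theorem \ref{main} applies with $\beta=\gamma$. Corollary \ref{better-weight} with $\beta'=\gamma+\alpha$
shows that $g(t)\to h^*$ exponentially in $\widetilde{\cH}^{k,\alpha}_\gamma$.
\end{remark}

\end{document}
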